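# A one-page proof of the product form and stability condition for first-come-first-matched matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** The first-come-first-matched stochastic matching model has a product-form stationary measure. It is stable exactly when every independent set has a smaller arrival rate than its neighbourhood. We prove this from two observations. First, exchanging two adjacent items changes only one denominator of the product, so the terms of the balance equation cancel in pairs. Second, the total weight of the states with $n$ items lies between $r^n$ and $(n+1)^Nr^n$, where $r$ is the largest load and $N$ is the number of classes. The proof needs no induction, auxiliary chain, time reversal or evaluation of the normalizing constant. The same observations give short proofs of the product form for pass-and-swap queues and of Comte's heavy-traffic limits.

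## 1. The theorem and its known proofs

### The model

Let $G$ be a simple graph without isolated vertices on a set $V$ of $N$ classes. This includes the connected non-bipartite graphs of [1]. Items of class $i$ arrive according to independent Poisson processes of rates $\alpha_i>0$, and time is scaled so that $\sum_i\alpha_i=1$. An arriving item is matched with the oldest waiting item of an adjacent class, and both leave. If there is no such item, it waits.

The state is the word $c=c_1\cdots c_n$ of waiting classes, oldest first. Write $|c|=n$ for its length and $V(c)$ for its set of letters. The state space $\mathcal C$ consists of the words that contain no two classes adjacent in $G$. As in [1], independent sets are nonempty.

For $A\subseteq V$, let $E(A)$ be the set of neighbours of $A$, and put
$$\alpha(A)=\sum_{i\in A}\alpha_i,\qquad \mu(A)=\alpha(E(A)).$$
The *load* of an independent set $A$ is $\rho(A)=\alpha(A)/\mu(A)$. Let $r$ be the largest load. For a state $c$, put
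$$\mu(c)=\mu(V(c)),\qquad \mu_p(c)=\mu(c_1\cdots c_p),\qquad w(c)=\prod_{p=1}^{|c|}\frac{\alpha_{c_p}}{\mu_p(c)}.$$
In particular $\mu_0(c)=0$ and $w(\varnothing)=1$. Finally, let $Z=\sum_{c\in\mathcal C}w(c)$.

**Theorem 1** ([1, Proposition 2 and Theorems 3 and 4]).

**(a)** The model is an order-independent loss queue with rate function $\mu$. In state $c$, the letter $i$ is appended at rate $\alpha_i$ whenever $ci\in\mathcal C$, and the $p$th letter is deleted at rate $\mu_p(c)-\mu_{p-1}(c)$.

**(b)** For all arrival rates, $w$ is a stationary measure.

**(c)** The following are equivalent:

- the process is ergodic;
- $Z<\infty$;
- $\alpha(A)<\alpha(E(A))$ for every independent set $A$.

When they hold, every stationary measure is a multiple of $w$, and the stationary distribution is $\pi=w/Z$.

The term *order-independent loss queue* means that the rates are as in (a) and that two further conditions hold. The set $\mathcal C$ is closed under permuting and deleting letters. The function $\mu$ is invariant under permutations, does not decrease when a letter is appended, and vanishes only at $\varnothing$.

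### Previous proofs

Mairesse and Moyal [2] introduced the model and proved that the condition in (c) is necessary. Moyal, Bušić and Mairesse [3] proved sufficiency and the product form. They construct two auxiliary chains on a doubled alphabet and relate them by time reversal.

Comte [1] gave a simpler proof by observing (a), which reduces the theorem to results on order-independent queues. This is the simplest route I know in the literature. It has two steps, both sketched in [1].

1. *Balance.* The partial balance equations are verified by induction on the length of the word, following Berezner, Kriel and Krzesinski [4, 5]. Concise complete versions appear in Gardner and Righter [6, §3.1] and Comte and Dorsman [7, Theorem 1].
2. *Summability.* The state space is partitioned so that the sum over each part is a product of geometric series. For the details, [1] refers to the appendix of Bonald and Comte [8]. Another known method aggregates words into count vectors and bounds the resulting recursion by induction, as in the theory of balanced fairness [9].

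### What is new

The theorem is known; the contribution is its proof.

- The induction in the first step is replaced by the exchange symmetry (2) below, which can be read off from the definition of $w$.
- The second step is replaced by the estimate (4), which gives necessity and sufficiency together.

To my knowledge, the theorem has not been proved this way before. Section 2 is the entire proof. Sections 3 and 4 give further applications and are not needed for it.

The only outside fact used in Section 2 is the following textbook statement [10, §§1.7 and 3.5]. An irreducible countable Markov process with bounded rates is ergodic if and only if it has a nonzero summable stationary measure. If it is recurrent, in particular if it is ergodic, all its stationary measures are proportional.

## 2. Proof of Theorem 1

**(a) Rates.** An arrival of class $i$ waits exactly when $i\notin E(V(c))$, that is, when $ci\in\mathcal C$. It deletes one of the first $p$ letters exactly when it is adjacent to one of them, and such arrivals have total rate $\mu_p(c)$. So the $p$th letter is deleted at rate $\mu_p(c)-\mu_{p-1}(c)$. The conditions on $\mathcal C$ and $\mu$ are immediate from the definitions.

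The process is irreducible. Any state can be emptied by deleting first letters, and any state can be reached from $\varnothing$ by appending letters.

**(b) Balance.** The weight $w$ has two properties:
$$w(ci)\,\mu(ci)=\alpha_i\,w(c); \tag{1}$$
$$w(d)\,\mu_p(d)\ \text{ is unchanged when letters $p$ and $p+1$ of $d$ are exchanged.} \tag{2}$$
Property (1) is the definition of $w$. For (2), the exchange preserves the letter set of every prefix except the one of length $p$, and the factor $\mu_p(d)$ cancels that denominator.

Fix a state $c$ of length $n$ and a class $i\notin E(V(c))$. For $1\le p\le n+1$, let $d^p$ be $c$ with $i$ inserted at position $p$. Put $F_p=w(d^p)\mu_p(d^p)$ and $F_0=0$.

The words $d^{p-1}$ and $d^p$ differ by an exchange of letters $p-1$ and $p$. So (2) gives $w(d^p)\mu_{p-1}(d^p)=F_{p-1}$, and for $p=1$ both sides are zero. The flow into $c$ by deletion of a letter $i$ is therefore
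$$\sum_{p=1}^{n+1}w(d^p)\bigl(\mu_p(d^p)-\mu_{p-1}(d^p)\bigr)=\sum_{p=1}^{n+1}(F_p-F_{p-1})=w(ci)\mu(ci)=\alpha_iw(c). \tag{3}$$

Summing over $i\notin E(V(c))$, the flow into $c$ by deletions is $(1-\mu(c))w(c)$. By (1), the flow into $c$ by appending is $\mu(c)w(c)$, which is zero if $c=\varnothing$. The total is $w(c)$, which is the flow out of $c$.

**(c) Stability.** Let $Z_n$ be the total weight of the states of length $n$. We claim that
$$r^n\le Z_n\le (n+1)^N r^n. \tag{4}$$

For the lower bound, take an independent set $A$ of load $r$. Every word in $A^n$ is a state whose denominators are at most $\mu(A)$. These words alone have total weight at least $(\alpha(A)/\mu(A))^n=r^n$.

For the upper bound, group the states of length $n$ by their chain of prefix sets $A_p=\{c_1,\dots,c_p\}$. A chain is determined by the position, if any, at which each class first appears. So there are at most $(n+1)^N$ groups. Within a group the denominators are fixed and $c_p\in A_p$, so the group has weight at most
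$$\prod_{p=1}^n\sum_{i\in A_p}\frac{\alpha_i}{\mu(A_p)}=\prod_{p=1}^n\rho(A_p)\le r^n. \tag{5}$$

By (4), $Z<\infty$ if and only if $r<1$. By (b) and the textbook fact, the process is ergodic if and only if $Z<\infty$, and then every stationary measure is a multiple of $w$. ∎

### Remarks

**Uniqueness.** Theorem 3 of [1] is worded as saying that the stationary measures "are of the form" $\pi(\varnothing)w$. Its proof shows that these measures are stationary, as in (b). They are the only ones whenever the process is recurrent, but uniqueness can fail otherwise. For the triangle with $\alpha=(3/5,1/5,1/5)$, the measure
$$m(1^n)=1,\qquad m(2^n)=\tfrac13+\tfrac23\,4^{-n},\qquad m(3^n)=4^{-n}\qquad(n\ge0)$$
is stationary, whereas $w(1^n)=(3/2)^n$. So the uniqueness statement cannot be extended to all arrival rates.

**Discrete time.** Every state is left at rate 1. The same proof therefore covers the discrete-time model of [2, 3].

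**Tail exponent.** In the stable case, (4) gives $\pi(|c|=n)^{1/n}\to r$. Minimizing the largest load, proposed as a heuristic in [1, §5.1], thus exactly optimizes the geometric decay rate of the buffer size.

## 3. The same argument covers pass-and-swap queues

Identity (3) is the partial balance identity of [4], and unrolling the induction there also produces a telescoping sum. Local cancellation is also a familiar way to prove stationarity, for example in the matrix ansatz for exclusion processes [11]. The advantage of (2) is that the terms never have to be computed, nor the predecessors of a state written out. The following application shows the difference.

Take any order-independent loss queue, and any undirected *swapping graph* on its classes, with loops allowed. In the *pass-and-swap queue* of Comte and Dorsman [7], the customer in position $p$ completes service at rate $\mu_p-\mu_{p-1}$. It then moves towards the tail and replaces the first customer adjacent to it in the swapping graph. The ejected customer continues in the same way. The customer that finds nobody to replace leaves.

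The next result is proved in [7, Appendix A] by classifying the predecessors of a state according to the number of customers that move, followed by a separate lemma on the resulting sum. Here it needs only a new definition of $d^p$.

**Proposition 2** ([7, Theorem 2], here with losses allowed). The measure $w$ is stationary for the pass-and-swap queue.

*Proof.* Let $s_q$ exchange letters $q$ and $q+1$ if they are not adjacent in the swapping graph, and do nothing otherwise. Since the graph is undirected, $s_q$ is an involution. In a word of length $n+1$, a completion at position $p$ applies $s_p,s_{p+1},\dots,s_n$ in turn and then deletes the last letter.

Fix $ci\in\mathcal C$ with $|c|=n$. For each $p$, there is exactly one word $d^p$ in which a completion at position $p$ produces the state $c$ and a departure of class $i$. These words are given by $d^{n+1}=ci$ and $d^p=s_pd^{p+1}$.

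Properties (1) and (2) hold for every permutation-invariant $\mu$, so (3) holds word for word. It balances the flow out of $c$ due to class-$i$ arrivals. By (1), the flow into $c$ by appending balances the flow out due to completions. ∎

An edgeless swapping graph gives the product form for all order-independent loss queues as defined in Section 1.

## 4. The normalizing constant and heavy traffic

We return to the stable matching model. The heavy-traffic limits of [1] are proved there through asymptotics of recursions and Laplace transforms. We derive them from (4), (5) and a single cut of the word. Cutting at first occurrences to obtain geometric variables is a known device; see [12] for its use in redundancy systems.

Write a nonempty state as $c=uv$, where the *head* $u$ is the shortest prefix containing every letter of $A=V(c)$. The *tail* $v$ is an arbitrary word over $A$, and
$$w(uv)=w(u)\prod_{p=1}^{|v|}\frac{\alpha_{v_p}}{\mu(A)}. \tag{6}$$
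So under $\pi$, given the head, the tail has length $k$ with probability $(1-\rho(A))\rho(A)^k$. Its letters are independent with law $(\alpha_i/\alpha(A))_{i\in A}$. This is the stationary state of a multiclass M/M/1 queue.

The heads with letter set $A$ are the words $u'i$ with $i\in A$ and $V(u')=A\setminus\{i\}$. Put $\psi(A)=\sum_{V(c)=A}w(c)$, so that $\psi(\emptyset)=1$. Summing (6) gives
$$\psi(A)=\frac{\sum_{i\in A}\alpha_i\,\psi(A\setminus\{i\})}{\mu(A)-\alpha(A)}.$$
This is [1, Proposition 5], and it computes $Z$.

Now fix a maximal independent set $I$, so that $E(I)=V\setminus I$. Fix positive probability vectors $\beta$ on $I$ and $\gamma$ on $V\setminus I$. For $0<\rho<1$, set $\varepsilon=1-\rho$ and
$$\alpha_i=\frac{\beta_i\rho}{1+\rho}\quad(i\in I),\qquad \alpha_i=\frac{\gamma_i}{1+\rho}\quad(i\notin I).$$
Then $\rho(I)=\rho$. As in [1, Assumption 13], suppose that every other independent set has limiting load less than 1 as $\rho\uparrow1$.

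Let $C$ have law $\pi$, and let $X_i$ be its number of letters $i$. Let $T_i$ be the stationary matching time of class $i$. Let $\xi$ be exponential with mean 1.

**Proposition 3** ([1, Proposition 14], with error terms). As $\rho\uparrow1$:

1. $\mathbb P(V(C)\ne I)=O(\varepsilon)$. The waiting probability of class $i$ is $1-O(\varepsilon)$ for $i\in I$, and $O(\varepsilon)$ otherwise.
2. For $i\notin I$, both $\mathbb EX_i$ and $\mathbb ET_i$ are $O(\varepsilon)$. In particular $X_i$ and $T_i$ tend to 0 in distribution.
3. For $i\in I$, $\mathbb EX_i=\beta_i\rho/\varepsilon+O(1)$. Moreover $\varepsilon(X_i)_{i\in I}\Rightarrow\xi\beta$.
4. For $i\in I$, $\mathbb ET_i=2/\varepsilon+O(1)$ and $\varepsilon T_i\Rightarrow2\xi$.

As in [1], we use two general queueing facts. The first is that Poisson arrivals see the stationary distribution. The second is the distributional form of Little's law [13]. Suppose that, in an ergodic system, the items of class $i$ arrive as a Poisson process of rate $\alpha_i$, are never lost, and leave one at a time in order of arrival. Suppose also that an item's sojourn time is independent of later class-$i$ arrivals. Then $X_i$ is distributed as a Poisson variable with random mean $\alpha_iT_i$.

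The last hypothesis holds here because a later class-$i$ arrival can match neither a waiting class-$i$ item nor any item ahead of it. The others are clear.

*Proof.* Choose $s\in(0,1)$ that bounds all loads other than $\rho(I)$ for $\rho$ near 1. Call a state *bad* if its letter set is not $I$. Let $\mathcal U$ consist of the bad states and the heads with letter set $I$.

Since $I$ is maximal, no proper prefix of a word in $\mathcal U$ has letter set $I$. By (5), the words of length $n$ in $\mathcal U$ have total weight at most $(n+1)^Ns^{n-1}$. Hence
$$\sum_{u\in\mathcal U}(1+|u|)\,w(u)\le B$$
for a constant $B$ independent of $\rho$. Also $Z\ge1/\varepsilon$ by (4). Therefore
$$\mathbb E\bigl[(1+|C|)\,\mathbf 1_{\{C\text{ bad}\}}\bigr]\le B\varepsilon. \tag{7}$$
When $C$ is not bad, it contains only classes in $I$, and an arrival waits exactly when its class is in $I$. This proves assertion 1 and the claims about $X_i$ in assertion 2.

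By (6), a given head $u$ with letter set $I$ has probability $w(u)/(\varepsilon Z)\le w(u)$. So these heads contribute at most $B$ to $\mathbb E|C|$.

Let $M$ be the tail of $C$ when $C$ is not bad. Otherwise let $M$ be an independent word with that same M/M/1 law. Let $Y_i$ count the letters $i$ in $M$. Since $\mathbb E|M|=\rho/\varepsilon$, (7) gives
$$\mathbb E\sum_i|X_i-Y_i|\le B+B\varepsilon+B\varepsilon\cdot\frac{\rho}{\varepsilon}\le3B.$$
Now $\mathbb EY_i=\beta_i\rho/\varepsilon$ for $i\in I$, and the geometric length satisfies $\varepsilon|M|\Rightarrow\xi$. The law of large numbers gives $\varepsilon(Y_i)_{i\in I}\Rightarrow\xi\beta$. This proves assertion 3.

Finally, realize $X_i$ as a Poisson variable with mean $\alpha_iT_i$. Then
$$\mathbb ET_i=\mathbb EX_i/\alpha_i,\qquad \mathbb E(\varepsilon X_i-\varepsilon\alpha_iT_i)^2=\varepsilon^2\,\mathbb EX_i\to0.$$
Since $\alpha_i=\beta_i/2+O(\varepsilon)$ on $I$ and $\alpha_i\to\gamma_i/2>0$ off $I$, the claims about $T_i$ follow. ∎
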